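\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title[Genera of curves with large abelian automorphism groups]{The genera of curves over $\F_q$ with large abelian automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An abelian group of $\F_q$-automorphisms of a curve of genus $g$ has order at most $(2+o(1))g/\log_q g$. Ma, Xing and Xing proved this bound, showed that infinitely many genera attain it, and obtained the corresponding result for rational points on abelian covers of a fixed curve. They asked whether the upper limit in the latter result is a limit. We show that the answer is negative for every $q$ and every base curve with a rational point, and that it is negative for automorphism groups as well. In both problems, the number of genera $g\le X$ that reach the constant $2-\eta$ is $X^{(\eta/2)\log_p(1/\eta)+O(\eta)}$, where $p$ is the characteristic. We also prove that, outside a set of genera with a power saving, the constant $2$ can be replaced by an explicit number $b_q\le\sqrt2$, which tends to $1$ as $q\to\infty$.
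\\
\\
{\bf Keywords:} curves over finite fields, abelian automorphism groups, rational points, ray class fields, wild ramification
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

Fix a power $q=p^f$ of a prime $p$. All function fields in this paper have one variable and full constant field $\F_q$. Our purpose is to count the genera in which a curve over $\F_q$ can have an abelian automorphism group of nearly the largest possible order.

For $g\ge2$, let $m_q(g)$ be the largest order of an abelian subgroup of $\Aut(F/\F_q)$, where $F$ runs over the function fields of genus $g$. Write $N(F)$ for the number of rational places of $F$. Given a function field $K$ with $N(K)\ge1$, let $N_K(g)$ be the largest value of $N(F)$ among the abelian extensions $F/K$ of genus $g$, or $0$ if there are none. We normalize these quantities by setting
\[
\mu(g)=\frac{m_q(g)\log_q g}{g},\qquad \nu_K(g)=\frac{N_K(g)\log_q g}{N(K)\,g}.
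\]
Since $N(F)\le [F:K]\,N(K)$, we have $\nu_K(g)\le\mu(g)$.

Frey, Perret and Stichtenoth \cite{FPS} proved that $\nu_K$ is bounded. For $K=\F_q(x)$, Kresch, Wetherell and Zieve \cite{KWZ} proved that it is also bounded away from zero, so $g/\log g$ is the true order of magnitude in every large genus. Recently Ma, Xing and Xing \cite{MXX} found the upper limits:
\begin{equation}\label{eq:MXX}
\limsup_{g\to\infty}\mu(g)=\limsup_{g\to\infty}\nu_K(g)=2 .
\end{equation}
For unrestricted curves, Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ} raised the possibility that the maximal number of points divided by the genus converges. The abelian form of this problem, whether $\nu_K(g)$ tends to $2$ as $g$ runs through all genera, is posed in \cite[Section 6]{MXX}.

Our first result shows that genera which come close to \eqref{eq:MXX} are very rare, and determines their number to first order in the exponent.

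\begin{thm}\label{thm:main}
Let $K$ be a function field with $N(K)\ge1$, and put
\[
\delta(\eta)=\frac{\eta}{2}\log_p\frac1\eta .
\]
There are constants $C,\eta_0>0$, depending only on $K$, with the following property. If $0<\eta<\eta_0$ and $X$ is large in terms of $K$ and $\eta$, then
\[
X^{\delta(\eta)-C\eta}\le\#\{g\le X:\nu_K(g)\ge2-\eta\}\le\#\{g\le X:\mu(g)\ge2-\eta\}\le X^{\delta(\eta)+C\eta}.
\]
\end{thm}

The main term of the exponent depends only on the characteristic. Our second result concerns a typical genus. Define
\[
b_q=1+(\sqrt q-1)\log_q\frac{q}{q-1}.
\]
Then $b_2=\sqrt2$, and $1<b_q\le 1+1/((\sqrt q+1)\log q)$ for all $q$. Hence $b_q\le\sqrt2$ always, and $b_q\to1$ as $q\to\infty$.

\begin{thm}\label{thm:typical}
For every $\varepsilon>0$ there is $\kappa=\kappa(q,\varepsilon)>0$ such that
\[
\#\{g\le X:\mu(g)>b_q+\varepsilon\}=O_{q,\varepsilon}\left(X^{1-\kappa}\right).
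\]
\end{thm}

Together with \eqref{eq:MXX}, these theorems answer the question.

\begin{cor}\label{cor:answer}
For every $q$ and every $K$ with $N(K)\ge1$, neither $\mu(g)$ nor $\nu_K(g)$ converges, and
\[
\liminf_{g\to\infty}\nu_K(g)\le\liminf_{g\to\infty}\mu(g)\le b_q\le\sqrt2 .
\]
A sequence of genera along which either function tends to $2$ has only $X^{o(1)}$ terms up to $X$.
\end{cor}

We do not determine the two lower limits, and we do not claim that $b_q$ is optimal. Our results do not bear on the unrestricted problem of \cite{EHKPWZ}.

\subsection{Relation to previous work and outline of the paper}

The upper bound in \eqref{eq:MXX} is obtained in \cite[Section 3]{MXX} in three steps. The order of the group is bounded in terms of the class number of the quotient curve and the ramification indices. Each index is compared with the local different. The accumulated errors are then controlled by the asymptotic results of Tsfasman \cite{Ts} (see also \cite{TV}). Proposition \ref{prop:local}(3) and Lemmas \ref{lem:local} and \ref{lem:class} below are versions of these steps. The idea of adjusting the genus of an abelian cover through its wild conductors, one power of $p$ at a time, comes from \cite{KWZ}. In another direction, Csirik, Wetherell and Zieve \cite{CWZ} showed that the genera of the modular curves $X_0(N)$ have density zero.

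What we add is a count of the values that the Riemann--Hurwitz formula can take. The ramification indices have so few possibilities that they can be ignored. There remain two sources of distinct genera: the class number of the quotient, and the base $p$ digits contributed by the higher ramification groups. Using either source makes the group smaller relative to the genus, and we measure by how much. The quotient curve is allowed to vary, and its genus may be of order $\log g$.

Section \ref{sec:setup} expresses the genus in terms of local data and bounds the number of coarse ramification types. Theorem \ref{thm:main} is proved in Section \ref{sec:extremal}. Section \ref{sec:digits} contains a large deviation estimate for base $p$ expansions, from which we deduce Theorem \ref{thm:typical} in Section \ref{sec:typical}.

\section{Background and setup}\label{sec:setup}

In this section we collect what we need from class field theory and from the asymptotic theory of zeta functions. General references for the former are \cite[Chapter 2]{NX} and \cite[Chapters VI and XV]{Se}.

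\subsection{Notation}

Throughout, $X$ is a large real number and
\[
L=\log_q X,\qquad k_0=\lceil\sqrt L\,\rceil .
\]
Implied constants may depend on $q$. The symbol $o(\cdot)$ refers to $X\to\infty$, uniformly in the curves under consideration. Note that $p^{k_0}=X^{o(1)}$ and $Lp^{-k_0}=o(1)$.

An \emph{action} is a pair $(F,G)$, where $F$ is a function field of genus $g\ge2$ and $G$ is an abelian subgroup of $\Aut(F/\F_q)$. We write $m=|G|$ and $E=F^G$. The genus of $E$ is denoted by $\gamma$ and its divisor class number by $h$. We put
\[
D=\frac{2g-2}{m}.
\]
Let $P$ be a place of $E$, of degree $d_P$, and let $U_P=U_P^0\supset U_P^1\supset\cdots$ be the unit filtration of the completion. Let $G_P^j$ be the image of $U_P^j$ in $G$ under the Artin map. For $j\ge1$ this is a $p$-group, and we write $|G_P^j|=p^{a_{P,j}}$. Set
\[
n_P=\#\{j\ge1:a_{P,j}>0\},\qquad r_P=\#\{j\ge1:a_{P,j}>k_0\}.
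\]
Unless stated otherwise, sums and products over $P$ run over the places that ramify in $F$. Finally, $I\subset G$ is the subgroup generated by all the $G_P^0$, and $u=[G:I]$.

\subsection{From automorphism groups to local data}

\begin{prop}\label{prop:local}
For every action the following hold.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:RH}
D=2\gamma-2+\sum_P d_P\sum_{j\ge0}\left(1-\frac1{|G_P^j|}\right).
\end{equation}
\item We have $|G_P^0|=t_P\,p^{a_{P,1}}$ with $t_P\mid q^{d_P}-1$, and $0\le a_{P,j}-a_{P,j+1}\le fd_P$ for $j\ge1$.
\item The integer $u$ divides $h$, and $|I|$ divides $\prod_P|G_P^0|$.
\end{enumerate}
\end{prop}

\begin{proof}
The conductor exponent at $P$ of a character of $G$ is the number of $j\ge0$ for which it is nontrivial on $G_P^j$. For a given $j$ there are $m-m/|G_P^j|$ such characters. So (1) follows from the conductor-discriminant and Riemann--Hurwitz formulas. Part (2) holds because $U_P^0/U_P^1$ has order $q^{d_P}-1$, and $U_P^j/U_P^{j+1}$ has order $q^{d_P}$ for $j\ge1$. The extension $F^I/E$ is abelian, unramified and geometric, so its Galois group is a quotient of the group of divisor classes of degree zero of $E$. Also, $I$ is a quotient of $\prod_P G_P^0$. This gives (3).
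\end{proof}

It will be useful to separate the integral part of \eqref{eq:RH}. Put
\[
S=2\gamma-2+\sum_Pd_P(n_P+1),\qquad \theta=\sum_Pd_P\sum_{j=1}^{n_P}p^{-a_{P,j}}.
\]
Then
\begin{equation}\label{eq:genus}
2g-2=u\,|I|\left(S-\sum_P\frac{d_P}{|G_P^0|}-\theta\right).
\end{equation}

\begin{lem}\label{lem:local}
For every place $P$ and every $i\ge0$,
\[
d_P\sum_{j\ge i}\left(1-\frac1{|G_P^j|}\right)\ge\log_q|G_P^i|-\frac{d_P}{q^{d_P}-1}\ge\log_q|G_P^i|-1 .
\]
\end{lem}

\begin{proof}
Let $Q=q^{d_P}$, and write $|G_P^i|=Q^{k+\alpha}$ with $k\in\Z_{\ge0}$ and $0\le\alpha<1$. By Proposition \ref{prop:local}(2), $|G_P^{i+j}|\ge Q^{k+\alpha-j}$. Keeping only the first $k+1$ terms, we see that the sum is at least $k+1-Q^{1-\alpha}/(Q-1)$. By convexity, $Q^{1-\alpha}\le Q-\alpha(Q-1)$. Hence the sum is at least $k+\alpha-1/(Q-1)$, and we multiply by $d_P$.
\end{proof}

\subsection{Class numbers and places of small degree}

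We use the following theorem of Tsfasman \cite[Corollaries 1 and 2]{Ts}. Consider a sequence of function fields with $\gamma\to\infty$. Suppose that for each $d$ the number of places of degree $d$, divided by $\gamma$, tends to a limit $\beta_d$. Then
\begin{equation}\label{eq:TV}
\sum_{d\ge1}\frac{d\beta_d}{q^{d/2}-1}\le1
\qquad\text{and}\qquad
\frac{\log_qh}{\gamma}\longrightarrow1+\sum_{d\ge1}\beta_d\log_q\frac{q^d}{q^d-1}.
\end{equation}

\begin{lem}\label{lem:class}
Let $\varepsilon>0$ and $d_0\ge1$. Every function field of genus $\gamma$ and class number $h$ satisfies
\begin{align*}
\log_qh&\le(b_q+\varepsilon)\gamma+O_\varepsilon(1),\\
\sum_{d_P\le d_0}\frac{d_P}{q^{d_P}-1}&\le\left(\frac1{\sqrt q+1}+\varepsilon\right)\gamma+O_{\varepsilon,d_0}(1),
\end{align*}
where the sum is over all places of degree at most $d_0$.
\end{lem}

\begin{proof}
For bounded $\gamma$ the left sides are bounded, by Weil's estimates. Any sequence with $\gamma\to\infty$ has a subsequence on which all the $\beta_d$ exist. By \eqref{eq:TV}, it is therefore enough to check that for all $d\ge1$,
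\[
\frac{q^{d/2}-1}{d}\log\frac{q^d}{q^d-1}\le(\sqrt q-1)\log\frac q{q-1}
\qquad\text{and}\qquad
\frac{q^{d/2}-1}{q^d-1}\le\frac1{\sqrt q+1}.
\]
The second inequality is clear, and the first is an equality for $d=1$. For $d\ge2$ its left side is at most $1/(2q+2)$, while its right side is at least $(\sqrt q-1)/q>1/(2q+2)$.
\end{proof}

\subsection{Counting ramification types}

Call an action \emph{admissible} if $g\le X$ and $D\le2L$. Each nonzero term $1-1/|G_P^j|$ in \eqref{eq:RH} is at least $1/2$. Thus an admissible action satisfies
\begin{equation}\label{eq:size}
\gamma\le L+1,\qquad \sum_Pd_P(n_P+1)\le4L+4,\qquad 0\le\theta\le4L+4 .
\end{equation}
By Proposition \ref{prop:local}(2), $\log_q|G_P^0|\le d_P(n_P+1)$, so $\prod_P|G_P^0|=X^{O(1)}$. We also have
\begin{equation}\label{eq:m}
m=O(X).
\end{equation}
Indeed, $m\le 2g$ if $D\ge1$. If $D<1$, then $\gamma$ and $\sum_Pd_P(n_P+1)$ are bounded, and so is $m$ by Proposition \ref{prop:local}(3).

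The \emph{type} of an action consists of the integers $S$ and $|I|$, together with the multiset of triples $(d_P,|G_P^0|,r_P)$ attached to the ramified places. By \eqref{eq:genus}, the genus is determined by the type, $u$ and $\theta$.

\begin{lem}\label{lem:types}
The admissible actions have $X^{o(1)}$ types.
\end{lem}

\begin{proof}
Consider all triples $(d,tp^a,r)$ with $d\ge1$, $t\mid q^d-1$ and $a,r\ge0$, and give such a triple the weight $d+a+r$. Let $c(w)$ be the number of triples of weight $w$. An integer $n$ has $O_\varepsilon(n^\varepsilon)$ divisors, so $c(w)=O_\varepsilon(e^{\varepsilon w})$ for every $\varepsilon>0$. The generating series for multisets of triples by total weight is
\[
\prod_{w\ge1}(1-z^w)^{-c(w)},
\]
and it converges for $|z|<1$. Hence there are $O_\varepsilon(e^{\varepsilon W})$ multisets of total weight at most $W$.

Since $a_{P,1}\le fd_Pn_P$ and $r_P\le n_P$, the multiset of an admissible action has total weight $O(L)$ by \eqref{eq:size}. There are thus $X^{o(1)}$ such multisets. Once the multiset is fixed, $|I|$ divides a known integer of size $X^{O(1)}$, so it has $X^{o(1)}$ possible values. Finally $S=O(L)$.
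\end{proof}

\section{Genera near the upper bound}\label{sec:extremal}

We now prove Theorem \ref{thm:main}. Its middle inequality follows from $\nu_K\le\mu$, and we treat the other two in turn. The implied constants in this section do not depend on $\eta$ unless this is indicated.

\subsection{The upper bound}

For an action and a ramified place $P$, define
\[
\sigma_{P,j}=fd_P-(a_{P,j}-a_{P,j+1})\quad(1\le j\le r_P),\qquad s_P=\sum_{j=1}^{r_P}\sigma_{P,j},\qquad s=\sum_Ps_P .
\]
These are nonnegative integers. They record by how much the steps of the ramification filtration fall short of their maximal size.

\begin{prop}\label{prop:stability}
Let $0<\eta\le1/2$, and let $X$ be large in terms of $\eta$. An action with $q\le g\le X$ and $m\ge(2-\eta)g/\log_qg$ is admissible and satisfies
\[
\frac\gamma{10}+\frac sf\le\left(\frac\eta2+O(\eta^2)\right)L .
\]
\end{prop}

\begin{proof}
We have $D\le\frac{2}{2-\eta}\log_qg\le2L$, so the action is admissible. Also $m\ge g/L$, and therefore
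\begin{equation}\label{eq:excess-up}
D-\log_qm\le\frac{\eta}{2-\eta}L+\log_qL .
\end{equation}
On the other hand, Proposition \ref{prop:local} gives
\begin{equation}\label{eq:excess-low}
D-\log_qm\ge2\gamma-2-\log_qh+\sum_P\lambda_P,
\end{equation}
where
\[
\lambda_P=d_P\sum_{j\ge0}\left(1-\frac1{|G_P^j|}\right)-\log_q|G_P^0| .
\]
We claim that
\begin{equation}\label{eq:lambda}
\lambda_P\ge\frac{s_P}f-\frac{d_P}{q^{d_P}-1}-d_P(r_P+1)p^{-k_0}.
\end{equation}
If $r_P=0$, then $s_P=0$ and this follows from Lemma \ref{lem:local} with $i=0$. If $r_P\ge1$, then $|G_P^j|>p^{k_0}$ for $0\le j\le r_P$. Applying Lemma \ref{lem:local} with $i=r_P+1$ to the other terms, we get
\[
d_P\sum_{j\ge0}\left(1-\frac1{|G_P^j|}\right)\ge d_P(r_P+1)(1-p^{-k_0})+\frac{a_{P,r_P+1}}f-\frac{d_P}{q^{d_P}-1}.
\]
By the definition of $s_P$,
\[
\log_q|G_P^0|\le d_P+\frac{a_{P,1}}f=d_P(r_P+1)-\frac{s_P}f+\frac{a_{P,r_P+1}}f .
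\]
Subtracting gives \eqref{eq:lambda}.

Now sum \eqref{eq:lambda} over $P$. By \eqref{eq:size}, the last terms add up to $o(1)$. Again by \eqref{eq:size}, we can choose $d_0$ in terms of $\eta$ so that the ramified places of degree greater than $d_0$ contribute at most $\eta^2L$ to $\sum_Pd_P/(q^{d_P}-1)$. For the other places and for $h$ we use Lemma \ref{lem:class} with $\varepsilon=1/50$. Since
\[
b_q+\frac1{\sqrt q+1}+\frac2{50}\le\sqrt2+(\sqrt2-1)+\frac1{25}<\frac{19}{10},
\]
inequality \eqref{eq:excess-low} yields $D-\log_qm\ge\gamma/10+s/f-\eta^2L-O_\eta(1)$. Comparing this with \eqref{eq:excess-up} finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
It suffices to count the genera of the actions in Proposition \ref{prop:stability}. By Lemma \ref{lem:types} we may fix the type, and we also fix an ordering of its triples. Since $\gamma=O(\eta L)$, Lemma \ref{lem:class} gives $u\le h\le X^{O(\eta)}$. It remains to count the values of $\theta$.

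By Proposition \ref{prop:stability}, there is an integer $s_1\ge\eta fL/2$ with
\[
s_1=\left(\frac\eta2+O(\eta^2)\right)fL=\left(\frac\eta2+O(\eta^2)\right)\log_pX
\]
such that $s\le s_1$ for all these actions. The type determines $r=\sum_Pr_P$, which is $O(L)$. The number of possibilities for the family $(\sigma_{P,j})$ is therefore at most
\[
\binom{r+s_1}{s_1}\le\left(\frac{e(r+s_1)}{s_1}\right)^{s_1}\le\exp\left(s_1\left(\log\frac1\eta+O(1)\right)\right)=X^{\delta(\eta)+O(\eta)}.
\]
The type determines each $a_{P,1}$. Together with $(\sigma_{P,j})$, it determines $a_{P,j}$ for all $j\le r_P$. The terms of $\theta$ with $j>r_P$ add up to an element of $p^{-k_0}\Z\cap[0,4L+4]$, and this set has $X^{o(1)}$ elements. By \eqref{eq:genus} there are at most $X^{\delta(\eta)+O(\eta)}$ genera in total.
\end{proof}

\subsection{The lower bound}

We construct many extensions of $K$ that are ramified at a single place and split at all rational places. We then show that few of them can share a genus. In this subsection the implied constants may depend on $K$.

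\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\mathcal S$ be the set of rational places of $K$, let $\co_{\mathcal S}$ be the ring of functions regular outside $\mathcal S$, and let $h_{\mathcal S}$ be its class number. Fix a place $P$ of degree $d\ge2$, with uniformizer $\pi$, and suppose that $\eta<\eta_0=1/(fd)$. Let $n$ be the largest integer with $q^{dn}\le X/L^2$, so that $dn=L+O(\log L)$. Put
\[
s=\left\lfloor\frac{\eta-\eta^2}{2}\,fdn\right\rfloor .
\]

Write $V=U_P/U_P^{n+1}$, and let $V^j$ be the image of $U_P^j$ in $V$. Let $K_n$ be the maximal abelian extension of $K$ of conductor at most $(n+1)P$ in which all places of $\mathcal S$ split completely. Class field theory gives an exact sequence
\[
\co_{\mathcal S}^\times\longrightarrow V\longrightarrow\Gal(K_n/K)\longrightarrow\Cl(\co_{\mathcal S})\longrightarrow1
\]
(see \cite[Sections 2.4 and 2.5]{NX}). The group $\co_{\mathcal S}^\times$ is finitely generated and $V$ has exponent $O(n)$. Hence the image of $\co_{\mathcal S}^\times$ in $V$ has order at most $p^\rho$, for an integer $\rho=O(\log n)$.

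Let $T$ be a set of $s$ integers in $(n/2,n]$, and let $H_T\subset V$ be generated by the elements $1+\pi^j$ with $j\in T$. The map $1+x\mapsto x$ identifies $V^{\lfloor n/2\rfloor+1}$ with an additive group, and it identifies $H_T$ with the $\F_p$-span of the $\pi^j$ with $j\in T$. So $|H_T|=p^s$. Let $F_T\subset K_n$ be the field fixed by the image of $H_T$. Denote its genus by $g$, and let $G=\Gal(F_T/K)$ and $m=|G|$. Since $\mathcal S$ splits completely, $F_T$ has constant field $\F_q$ and $N(F_T)=mN(K)$.

Let $W\subset V$ be generated by $H_T$ and the image of $\co_{\mathcal S}^\times$. Then $G_P^j\cong V^j/(W\cap V^j)$ and $m=h_{\mathcal S}|G_P^0|$. Write $a_j=a_{P,j}$, so that $a_{n+1}=0$. For $1\le j\le n$, define $e_j$ by
\[
[W\cap V^j:W\cap V^{j+1}]=p^{\mathbf 1_T(j)+e_j}.
\]
We have $e_j\ge0$ because $1+\pi^j\in W$ for $j\in T$, and $\sum_je_j\le\rho$ because $|W|\le p^{s+\rho}$. Moreover,
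\begin{equation}\label{eq:steps}
a_j-a_{j+1}=fd-\mathbf 1_T(j)-e_j .
\end{equation}
In particular
\begin{equation}\label{eq:degree}
m=h_{\mathcal S}\,t_P\,p^{a_1},\qquad t_P\mid q^d-1,\qquad fdn-s-\rho\le a_1\le fdn-s .
\end{equation}
Since $fd\ge2$, equation \eqref{eq:steps} shows that the numbers $a_j$ with $e_j=0$ are positive and pairwise distinct. Hence $\Theta=\sum_{j=1}^np^{-a_j}$ is at most $\rho+1$. If $\gamma$ denotes the genus of $K$, then \eqref{eq:RH} reads
\begin{equation}\label{eq:genusT}
\frac{2g-2}m=2\gamma-2+d(n+1)-\frac{d}{t_Pp^{a_1}}-d\,\Theta=dn+O(\log n).
\end{equation}
It follows that $g=O(nq^{dn})$, so $g\le X$ for large $X$. It also follows that $\log_qg=dn-s/f+O(\log n)$. Therefore
\[
\nu_K(g)\ge\frac{m\log_qg}{g}=\left(2-\frac2g\right)\frac{dn-s/f+O(\log n)}{dn+O(\log n)}=2-\eta+\eta^2+o(1),
\]
which exceeds $2-\eta$ for large $X$.

Next we bound the number of sets $T$ that give the same $g$. Choose $t_P$, the vector $(e_j)$, and the values $a_j$ at the indices with $e_j>0$, of which there are at most $\rho$. This can be done in $\exp(O(\log^2n))=X^{o(1)}$ ways. Summing \eqref{eq:steps} determines $a_1$, and then \eqref{eq:degree} and \eqref{eq:genusT} determine $\Theta$. So we know the sum of the $p^{-a_j}$ over the indices with $e_j=0$. These exponents are distinct and decrease with $j$, so uniqueness of finite base $p$ expansions determines each of them. Now all the $a_j$ are known, and \eqref{eq:steps} determines $T$.

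Thus each genus arises from at most $X^{o(1)}$ sets $T$. Since $s=(\eta/2+O(\eta^2))\log_pX$ for large $X$, the number of sets is
\[
\binom{\lceil n/2\rceil}{s}\ge\left(\frac n{2s}\right)^s\ge(fd\eta)^{-s}=X^{\delta(\eta)+O(\eta)}.
\]
This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Ramification filtrations and base $p$ digits}\label{sec:digits}

A single wildly ramified place can contribute many different values to $\theta$. In this section we show that most values require a long filtration. The relevant constant is
\[
\tau=(p-1)\left(\frac12+\frac1{q-1}\right).
\]

For $\omega\ge0$ and $z\in\R/\Z$, let $\psi_\omega(z)$ be the least real number that is at least $\omega$ and congruent to $z$ modulo $1$. The mean of $\psi_\omega$ is $\omega+1/2$.

\begin{lem}\label{lem:deviation}
For $\omega\ge0$ and $\varepsilon>0$ there is $\kappa>0$ such that
\[
\#\left\{z\in p^{-\ell}\Z/\Z:\sum_{k=0}^{\ell-1}\psi_\omega(p^kz)\le\left(\omega+\frac12-\varepsilon\right)\ell\right\}=O_{\omega,\varepsilon}\left(p^{(1-\kappa)\ell}\right).
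\]
\end{lem}

\begin{proof}
Choose an integer $M$ and a function $\varphi$ with $0\le\varphi\le\psi_\omega$ that is constant on each interval $[ip^{-M},(i+1)p^{-M})$ and has mean at least $\omega+1/2-\varepsilon/2$. For uniformly random $z\in p^{-\ell}\Z/\Z$, the $\ell$ digits of $z$ are independent and uniform. For $0\le k\le\ell-M$, the variable $\varphi(p^kz)$ depends only on the digits in positions $k+1,\dots,k+M$, and its expectation is the mean of $\varphi$. The variables with $k$ in a fixed class modulo $M$ are therefore independent. They are also bounded, so the lemma follows by applying Hoeffding's inequality \cite{Ho} to each of the $M$ classes.
\end{proof}

A \emph{chain} of degree $d\ge1$ and height $\ell\ge1$ is a sequence of integers
\[
\ell=x_1\ge x_2\ge\dots\ge x_r>x_{r+1}=0\qquad\text{with}\qquad x_j-x_{j+1}\le fd\quad(1\le j\le r).
\]
Its \emph{value} is $z=\sum_{j=1}^rp^{-x_j}\in p^{-\ell}\Z/\Z$, and its \emph{cost} is $d(r-1)$.

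\begin{lem}\label{lem:chains}
For every $\varepsilon>0$ there is $\kappa>0$ such that the chains of height $\ell$ and cost at most $(\tau-\varepsilon)\ell$, of all degrees, have $O_\varepsilon(p^{(1-\kappa)\ell})$ distinct values.
\end{lem}

\begin{proof}
For $0\le k\le\ell$, put $R_k=\sum_{x_j>k}p^{k-x_j}$. Then $R_k\equiv p^kz\pmod 1$ and $R_\ell=0$. For $1\le k\le \ell$, the number of $j$ with $x_j=k$ is $pR_{k-1}-R_k$. Summing over $k$ gives
\begin{equation}\label{eq:length}
r\ge(p-1)\sum_{k=0}^{\ell-1}R_k .
\end{equation}

Suppose first that $d\ge3$. As $R_k\ge\psi_0(p^kz)$, the cost is at least
\[
3(p-1)\sum_{k=0}^{\ell-1}\psi_0(p^kz)-3 .
\]
Since $3(p-1)/2\ge\tau$, Lemma \ref{lem:deviation} gives the required bound for all these degrees at once.

Now let $d\in\{1,2\}$. Let $k\ge0$ and $i\ge1$ satisfy $k+(i-1)fd<\ell$. The last $x_j$ exceeding $k+(i-1)fd$ is at most $k+ifd$, so it contributes at least $q^{-di}$ to $R_k$. Different values of $i$ give different indices $j$. Fix $\omega$ with $0\le\omega<1/(q^d-1)=\sum_{i\ge1}q^{-di}$. Then $R_k\ge\omega$, and hence $R_k\ge\psi_\omega(p^kz)$, for all but $O_\omega(1)$ values of $k<\ell$. By \eqref{eq:length}, the cost is at least
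\[
d(p-1)\sum_{k=0}^{\ell-1}\psi_\omega(p^kz)-O_\omega(1).
\]
We have
\[
d\left(\frac12+\frac1{q^d-1}\right)\ge\frac12+\frac1{q-1},
\]
with equality for $d=1$ and with difference $\frac12-\frac1{q+1}$ for $d=2$. We conclude by taking $\omega$ close enough to $1/(q^d-1)$ and applying Lemma \ref{lem:deviation}.
\end{proof}

We shall need the inequality
\begin{equation}\label{eq:compare}
\min(2,f\tau)\ge\frac2{b_q}.
\end{equation}
Since $b_q>1$, it holds whenever $f\tau\ge2$. This covers $q=3$ and all $q$ with $f(p-1)\ge4$. For the remaining values $q=2,4,8$ we have $f\tau=3/2,\ 5/3,\ 27/14$, while $2/b_q$ is less than $1.415,\ 1.657,\ 1.790$ respectively.

\section{The typical genus}\label{sec:typical}

We now compare the ways of producing many genera. To multiply the number of available values by $q$, one must increase $D$ by about $2/b_q$ through the class number, by $2$ through two or more wild places, or by $f\tau$ through a single wild place. By \eqref{eq:compare}, the first of these is the smallest.

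\begin{proof}[Proof of Theorem \ref{thm:typical}]
Suppose that $g\le X$ and $\mu(g)>b_q+\varepsilon$, and choose an action of genus $g$ with $m=m_q(g)$. Then
\begin{equation}\label{eq:Dsmall}
D<\frac{2L}{b_q+\varepsilon},
\end{equation}
so the action is admissible. By Lemma \ref{lem:types} and \eqref{eq:m}, at the price of a factor $X^{o(1)}$ we may fix its type and a power of two $U$ with $U\le u<2U$.

Let $a\ge a'$ be the two largest of the numbers $a_{P,1}$, counted with multiplicity and padded with zeros if necessary. Put
\[
k=\max(a',k_0),\qquad \ell=\max(a-k,0),\qquad Y=Up^{k+\ell}.
\]
These depend only on the type and on $U$. Since $up^a\le m$ and $k+\ell\le a+k_0$, estimate \eqref{eq:m} gives $Y\le X^{1+o(1)}$. In particular $\ell=O(L)$.

If $\ell>0$, there is a unique place $P_0$ with $a_{P_0,1}>k$, and its degree $d$ is determined by the type. Let $r$ be the number of $j\ge1$ with $a_{P_0,j}>k$. By Proposition \ref{prop:local}(2), the numbers $x_j=a_{P_0,j}-k$ for $1\le j\le r$, followed by $0$, form a chain of degree $d$ and height $\ell$. Let $w$ be its cost, and let $z\in[0,1)$ represent its value. If $\ell=0$, set $w=z=0$ and $d=1$. In both cases
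\[
\theta\in dp^{-k}z+p^{-k}\Z,\qquad 0\le\theta\le4L+4 .
\]
By \eqref{eq:genus}, each value of $z$ therefore accounts for $O(LUp^k)$ genera.

We claim that
\begin{equation}\label{eq:Dlarge}
D\ge2\gamma+\frac{2k}f+w-o(L).
\end{equation}
Suppose that $\ell>0$. In \eqref{eq:RH}, the terms at $P_0$ with $1\le j<r$ contribute at least $w(1-p^{-k_0})$, which is $w-o(1)$ by \eqref{eq:size}. The terms at $P_0$ with $j\ge r$ contribute at least $k/f-1$, by Lemma \ref{lem:local}. By the same lemma, the other places contribute at least $a'/f-1\ge(k-k_0)/f-1$. This proves \eqref{eq:Dlarge} in this case. If $\ell=0$, Lemma \ref{lem:local} shows that the places together contribute at least $2a'/f-2\ge2(k-k_0)/f-2$, and \eqref{eq:Dlarge} holds again.

Let $\xi>0$ be small, and consider the following two cases.
\begin{enumerate}
\item $Y\le X^{1-\xi}$. There are at most $p^\ell$ values of $z$, so this case accounts for $O(LY)\le X^{1-\xi+o(1)}$ genera.
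\item $\ell\ge\xi L$ and $w\le(\tau-\xi)\ell$. By Lemma \ref{lem:chains}, there are $O_\xi(p^{(1-\kappa')\ell})$ values of $z$, for some $\kappa'=\kappa'(\xi)>0$. This case accounts for $O_\xi(LYp^{-\kappa'\xi L})\le X^{1-\kappa'\xi/f+o(1)}$ genera.
\end{enumerate}
It remains to show that one of these cases must occur, once $\xi$ is small in terms of $\varepsilon$ and $X$ is large.

Suppose that neither occurs. Then $\log_qY>(1-\xi)L$ and $w\ge\tau\ell-O(\xi L)$. Since $U\le h$ and $\gamma\le L+1$, Lemma \ref{lem:class} gives $2\gamma\ge(2/b_q)\log_qU-O(\xi L)$ for large $X$. Using \eqref{eq:Dlarge} and then \eqref{eq:compare}, we obtain
\begin{align*}
D&\ge\frac2{b_q}\log_qU+2\cdot\frac kf+f\tau\cdot\frac\ell f-O(\xi L)\\
&\ge\frac2{b_q}\log_qY-O(\xi L)\ge\left(\frac2{b_q}-O(\xi)\right)L .
\end{align*}
The implied constants depend only on $q$. For small $\xi$ this contradicts \eqref{eq:Dsmall}, and the theorem follows.
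\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:answer}]
Theorem \ref{thm:typical} gives $\liminf\mu\le b_q$, and $\nu_K\le\mu$. Both upper limits equal $2$ by \eqref{eq:MXX}, so neither function converges. The last assertion follows from the upper bound in Theorem \ref{thm:main} on letting $\eta\to0$.
\end{proof}

\end{document}
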